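# Primordial Magnetic Fields from the Bow Shocks of Superconducting Cosmic Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superconducting cosmic strings have been proposed as a source of galactic seed fields, through the vortical motions induced by their gravity. This paper shows that they can leave a much stronger field without the help of gravity. The magnetic field around a moving string drives a shock into the baryons, and radiation drag then turns the shocked flow into magnetic flux. For steady flow we derive an exact relation between this flux and the heat received by the protons. For a thin, convex shock we prove that the flux moment of the wake lies between $0.43\,Jd_i$ and $7.2\,Jd_i$, where $J$ is the string current and $d_i$ the ion skin depth. In the one-scale model of a friction-dominated network with $J^2=10^{-4}\mu$, the comoving rms field on 10 kpc is then at least $2.5\times10^{-27}(G\mu/10^{-16})^{3/8}$ G, for $10^{-19}\lesssim G\mu\lesssim10^{-15}$. This is six to eight orders of magnitude above the Einstein–Boltzmann result for the gravitationally induced field at the same tension.

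## 1. Introduction

Spiral galaxies carry ordered magnetic fields of a few $\mu$G. These are usually attributed to a dynamo, which needs a seed. Older estimates asked for about $10^{-20}$ G when the galaxy forms. Davis, Lilley and Törnkvist [1] found that $10^{-30}$ G may suffice for an efficient dynamo, provided that the field survives averaging over a comoving scale of 5–10 kpc.

Radiation scatters on electrons much more than on protons, so a vortical flow in the early plasma can generate such a seed [2]. Cosmic strings were suggested as the source of the vorticity by Vachaspati and Vilenkin and by Avelino and Shellard [3]. Dimopoulos [4] applied the idea to superconducting strings of mass per unit length $\mu$. From their gravitational drag he estimated a field of up to $5\times10^{-17}\sqrt{G\mu}$ G at matter–radiation equality, or about $10^{-19}$ G for $G\mu=10^{-6}$. The argument was later extended to cosmic superstrings [5].

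Subsequent work has been less favourable. Battefeld et al. [6] found that the vorticity from long strings had been overestimated, and that loops give an adequate seed for $G\mu\gtrsim10^{-8}$. Hollenstein et al. [7] showed that gravity creates no vorticity in a perfect fluid at linear order. Horiguchi, Ichiki and Sugiyama [8] included the anisotropic stress of the photons and solved the Einstein–Boltzmann equations. Their comoving field, about $5\times10^{-18}G\mu$ G, is the most complete network result that we know. Meanwhile ordinary strings have been limited to $G\mu<3.7\times10^{-8}$ by the microwave background [9], and to about $10^{-10}$ or less by gravitational wave searches [10].

A superconducting string [11] also acts on the plasma directly. Its own field has been considered as a seed [12], but the plasma confines that field to a narrow cavity, the magnetocylinder [13]. The resulting drag can keep the network friction dominated indefinitely [14]. Zadorozhna, Hnatyk and Sitenko [15] discussed how a string magnetosphere and its shock might magnetise the plasma, and the Biermann battery at shocks has been widely studied [16]. To our knowledge, the flux that remains after radiation has stopped the shocked gas has not been calculated.

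We calculate it here, with the same picture of the network as in [4]. Section 2 describes the flow around a string and bounds the drag. Section 3 obtains the flux in the wake. Section 4 sums over the network and checks the approximations and constraints, and Section 5 discusses the result. We use Gaussian units with $c=k_B=1$, and the scale factor $a$ is unity today.

## 2. The plasma around a superconducting string

### 2.1 The equations of motion

Let a straight string lie along the $z$-axis, with current $J$ and no net charge. In its rest frame, unmagnetised ionised hydrogen arrives with density $n_0$ and velocity ${\bf V}=V\hat{\bf x}$, where $V\ll1$. We write $\rho=mn_0$, with $m$ the proton mass.

The whole flow will be much smaller than the photon mean free path. The radiation is therefore a uniform bath with velocity ${\bf V}$. The relevant sound speed is that of the gas alone, $\sqrt{2T/m}\simeq3\times10^{-5}$ near recombination.

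We assume that the flow is steady and independent of $z$. The quasi-neutral two-fluid equations [17] are $\nabla\cdot(n{\bf v})=0$ and

$$
mn({\bf v}\cdot\nabla){\bf v}=en({\bf E}+{\bf v}\times{\bf B})-\nabla\cdot{\sf P}+{\bf R},\tag{1}
$$

$$
0=-en({\bf E}+{\bf v}_e\times{\bf B})-\nabla p_e-{\bf R}-\alpha n({\bf v}_e-{\bf V}).\tag{2}
$$

Here ${\sf P}$ is the proton pressure tensor, including viscosity, $p_e=nT_e$ is the electron pressure, and $\alpha=\frac43\sigma_T\rho_\gamma$ is the Thomson drag coefficient. Resistivity is negligible, so the collisional force ${\bf R}$ reduces to the thermal force $0.71\,n\nabla T_e$.

The problem has the scales

$$
h=\frac{J}{\sqrt\rho\,V},\qquad d_i=\Big(\frac{m}{4\pi e^2n_0}\Big)^{1/2},\qquad t_d=\frac m\alpha .\tag{3}
$$

The first is the size of the magnetocylinder [13], and the last is the time in which radiation stops the gas. Since $d_i/h$ will be below $10^{-10}$, we may set ${\bf v}_e={\bf v}$ outside the current sheet that bounds the cavity.

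### 2.2 The magnetocylinder

The gas is shocked in front of the cavity, cools by Compton scattering, and slides along the boundary as a dense shell. Our bounds apply to the thin-shell limit of this flow, defined by four assumptions.

1. The incoming and the cooled gas have negligible temperature compared with $mV^2$.
2. The shock and its cooling zone form a layer much thinner than $h$. In it the normal velocity decreases monotonically, and $T_e$ does not exceed the Rankine–Hugoniot temperature. This is the standard structure of a collisional plasma shock, including its conduction precursor [18].
3. Radiation drag is slow on the scale of the cavity: $\epsilon\equiv h/(Vt_d)\ll1$.
4. The cavity is smooth, convex, symmetric about the $x$-axis and open downstream.

Let $\theta$ be the angle between the boundary and ${\bf V}$, so that $\theta=\pi/2$ at the nose. Force balance across the shell is given by the Newton–Busemann law [19],

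$$
\frac{B^2}{8\pi}=\rho V^2\sin^2\theta-\kappa\Pi .\tag{4}
$$

Here $\kappa\ge0$ is the curvature, and $\Pi\ge0$ is the momentum flux along the shell, which vanishes at the nose. Thus the field just inside the boundary obeys

$$
B\le B_*\sin\theta,\qquad B_*\equiv\sqrt{8\pi\rho}\,V,\tag{5}
$$

with equality at the nose. The drag per unit length is

$$
F=\oint\frac{B^2}{8\pi}\sin\theta\,ds\;\le\;\rho V^2\oint\sin^3\theta\,ds .\tag{6}
$$

### 2.3 The drag force

We can bound $F$ without knowing the shape of the cavity. Let $x+iy=f(\zeta)$ map the unit disc conformally onto it, with the string at $f(0)=0$ and $f'(0)>0$. The nose is $f(-1)$, and $f(1)=\infty$.

The vector potential in the cavity is $-2J\ln|\zeta|$. On the boundary $\zeta=e^{i\vartheta}$ we therefore have $B=2J/|f'|$ and $B\,ds=2J\,d\vartheta$.

Define $g=f'(0)/f'$. Every convex map has the representation [20]

$$
g(\zeta)=\exp\Big[2\int\ln(1-\zeta e^{-it})\,d\nu(t)\Big]=1-b\zeta+\dots,\qquad b=2\int\cos t\,d\nu ,\tag{7}
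$$

where $\nu$ is a probability measure and $2\pi\nu$ records the turning of the boundary. By symmetry $\nu$ is even. An unbounded convex curve turns through at least $\pi$ at infinity, so $\nu=\frac12(\delta_0+\nu')$ with $\nu'$ another probability measure. Hence $b=1+\int\cos t\,d\nu'\le2$.

Put $g_*=g(-1)$. Concavity of the logarithm gives

$$
g_*^2=4\exp\int\ln(2+2\cos t)\,d\nu'\;\le\;8b .\tag{8}
$$

The outward normal points along $\zeta f'$, so $|g|\sin\theta=-{\rm Re}(\zeta\bar g)$. Writing $\langle\cdot\rangle$ for the average over $\vartheta$, we obtain $\langle|g|\sin\theta\rangle=b$. Since $B=B_*|g|/g_*$, the drag is

$$
F=\frac J2\langle B\sin\theta\rangle=c_FJB_*,\qquad c_F=\frac{b}{2g_*}.\tag{9}
$$

Condition (5) reads $|g|\le g_*\sin\theta$. Together with Parseval's identity it implies

$$
1+b^2\le\langle|g|^2\rangle\le g_*b .\tag{10}
$$

From (8) and (10),

$$
c_F\ge\frac{1+b^2}{2g_*^2}\ge\frac{1+b^2}{16b},\qquad c_F\le\frac{b^2}{2(1+b^2)} .
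$$

Since $0<b\le2$, we conclude that

$$
\frac18\le c_F\le\frac25 .\tag{11}
$$

As a check, drop the centrifugal term in (4). Up to the normalisation of the pressure, the problem is then the one solved by Hurley [21]. Its solution is $g=1-\zeta$, with $c_F=1/4$.

## 3. The magnetic wake

### 3.1 An exact relation for the flux

This subsection uses only steadiness and equations (1) and (2).

In a steady state $\nabla\times{\bf E}=0$. The component $E_z$ is then uniform, and it vanishes because it does so upstream. Thus ${\bf E}=-\nabla\phi$, with $\phi=0$ upstream.

Far downstream, radiation has restored the original velocity and temperature of the gas. There (2) gives ${\bf E}=-{\bf V}\times{\bf B}$, so that

$$
B_z=\frac{d{\cal A}}{dy},\qquad {\cal A}\equiv-\frac\phi V .\tag{12}
$$

The difference of ${\cal A}$ between two streamlines is the flux between them, per unit length of wake. This flux is frozen into the gas. We therefore label streamlines by their upstream position $y_0$, with $n_0\,dy_0=n\,dy$, and define the flux moment

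$$
M=\int{\cal A}\,dy_0 .\tag{13}
$$

Once the density is uniform again, $y_0=y$. On scales larger than its thickness the wake is then a magnetic double layer, $B_z=M\delta'(y)$.

Now take the scalar product of (1) with ${\bf v}$. The magnetic force drops out, and continuity gives

$$
\nabla\cdot\Big[n{\bf v}\Big(\tfrac12mv^2+e\phi-0.71\,T_e\Big)+{\sf P}\cdot{\bf v}\Big]={\sf P}:\nabla{\bf v}.\tag{14}
$$

Integrate over the plasma. Nothing flows into the cavity. The kinetic and thermal fluxes are equal upstream and downstream, so only the flux of $e\phi$ survives. We find

$$
M=\frac{Q}{en_0V^2},\qquad Q\equiv-\int{\sf P}:\nabla{\bf v}\;d^2x .\tag{15}
$$

The quantity $Q$ is the rate at which compression and viscosity heat the protons, per unit length of string. As they leave with their original temperature, it is also the heat that they pass to the electrons. Equation (15) is a magnetic counterpart of Oswatitsch's relation between drag and entropy production [22].

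Its physical origin is simple. The shock gives the protons momentum through non-electromagnetic stresses. Radiation can remove this momentum only through the electrons, and hence through an electric field, which leaves the circulation of $m{\bf v}+e{\bf A}$ unchanged. When the flow has stopped, that circulation is entirely magnetic. This conversion is the one underlying [2], and (15) gives its outcome for a fully nonlinear flow.

A conservative force would only add its potential to the bracket in (14). Gravitational deflection by itself therefore contributes nothing to $M$, in line with [7].

### 3.2 The energy balance

Take the scalar product of (2) with ${\bf v}_e$, integrate, and add the result to the integral of (14). The electric terms combine into the Poynting flux of the wake, which is of relative order $(d_i/h)^2$ and can be dropped. This leaves

$$
Q+W_e=\alpha\int n\,{\bf v}\cdot({\bf V}-{\bf v})\,d^2x,\qquad W_e\equiv-\int p_e\nabla\cdot{\bf v}\,d^2x .\tag{16}
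$$

The momentum that the gas gives to the string is returned to it by the radiation, so $F=\alpha\int n(V-v_x)\,d^2x$. Therefore

$$
FV=Q+W_e+\alpha\int n|{\bf v}-{\bf V}|^2d^2x .\tag{17}
$$

In the thin-shell limit $p_e$ is appreciable only in the shock layer, where the gas is compressed. Thus $W_e\ge0$ and

$$
Q\le FV .\tag{18}
$$

### 3.3 Heating at the bow shock

A lower bound needs more care, because work done on the electrons produces no lasting flux.

Across the shock layer the normal velocity $w$ falls from $w_0=V\sin\theta$ to nearly zero, while the tangential velocity is constant. The particle flux $\Gamma=nw=n_0w_0$ and the total momentum flux are conserved, so

$$
P_{nn}=m\Gamma(w_0-w)-\frac{\Gamma T_e}{w},\tag{19}
$$

where $P_{nn}$ is the normal component of ${\sf P}$. Since $w$ is monotonic, the layer contributes $\int_0^{w_0}P_{nn}\,dw$ to $Q$ per unit area.

Two facts bound this integral. First, $P_{nn}\ge0$, because it is the second moment of a distribution function. Second, $T_e\le\frac3{32}mw_0^2$, which is the Rankine–Hugoniot temperature of ionised hydrogen. With $u=w/w_0$,

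$$
\int_0^{w_0}P_{nn}\,dw\;\ge\;m\Gamma w_0^2\int_0^1\max\Big\{0,\;1-u-\frac{3}{32u}\Big\}du\;\equiv\;q\,m\Gamma w_0^2 .\tag{20}
$$

The integrand is positive between $u=(4\mp\sqrt{10})/8$, and

$$
q=\frac{\sqrt{10}}8-\frac3{32}\ln\frac{4+\sqrt{10}}{4-\sqrt{10}}=0.1941\ldots\tag{21}
$$

For cold electrons the integral would be $1/2$. The reduction represents the Biermann field of the shock [16], which opposes the field made by the drag.

Outside the layer the gas is cold, and only viscous dissipation contributes to $Q$. That contribution is non-negative. Summing (20) along the shock and using (6), we obtain

$$
Q\ge q\rho V^3\oint\sin^3\theta\,ds\ge q\,FV .\tag{22}
$$

### 3.4 The strength of the wake

Equations (3), (9) and (15) give

$$
M=4\sqrt2\,\pi\,c_F\,\frac{Q}{FV}\,Jd_i .
$$

With (11), (18) and (22) this becomes

$$
\boxed{\;0.43\,Jd_i\;\le\;M\;\le\;7.2\,Jd_i\;}\tag{23}
$$

*The flux moment is fixed, up to a bounded numerical factor, by the string current and the ion skin depth.* The bounds contain neither the velocity, the tension nor Newton's constant. The Thomson cross-section sets only the time needed to establish the field.

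### 3.5 Recombination in the shell

Close to decoupling, the dense shell may partly recombine after leaving the shock layer. This cannot spoil the lower bound, as long as the neutrals move with the ions and the gas is still brought to rest.

To see this, let $n$ be the baryon density and $n_e\le n$ the electron density, which replaces $n$ in (2) and (16). Multiply (2) by $(n/n_e){\bf v}$ and integrate. Using $n_e=n$ wherever $p_e$ is appreciable, and then (16), we find

$$
en_0V^2M=Q+\alpha\int(n-n_e)\,{\bf v}\cdot({\bf V}-{\bf v})\,d^2x .\tag{24}
$$

In the shell, ${\bf v}\cdot({\bf V}-{\bf v})=v(V\cos\theta-v)$. Gas enters with speed $V\cos\theta$, and by convexity this quantity increases downstream. Viscosity averages the speeds, and drag relaxes them towards $V\cos\theta$. Hence $v\le V\cos\theta$, and the extra term is non-negative.

## 4. Primordial magnetic field generation

### 4.1 The area swept by the network

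As in [4, 14], we assume a friction-dominated network with constant current. We describe it by the velocity-dependent one-scale model [23], with string density $\mu/\xi^2$ and friction length

$$
\ell_f=\frac{\mu V}{F}=\frac{\mu}{c_F\sqrt{8\pi\rho}\,J}\propto a^{3/2}.\tag{25}
$$

For slow, overdamped strings the equations of that model reduce to

$$
V=\frac{k\ell_f}{\xi},\qquad 2a\dot L=(k+\tilde c)V,\tag{26}
$$

where $L=\xi/a$. We adopt the standard values $k=0.9$ and $\tilde c=0.23$.

In a universe of matter and radiation, with $X=a/a_{eq}$ and Hubble rate $H$, the solution that starts from small $L$ is

$$
\xi^2=k(k+\tilde c)\,\frac{\ell_f}{H}\,\frac{\sqrt{1+X}}{X^{3/2}}\,{\cal G}(X),\qquad {\cal G}(X)=\int_0^X\sqrt{\frac{X'}{1+X'}}\,dX' .\tag{27}
$$

Here $L^2\propto{\cal G}$. The integrand of ${\cal G}$ is increasing, so

$$
\frac{d\ln L}{d\ln a}\ge\frac12 .\tag{28}
$$

The comoving wake area per comoving volume, $S$, grows as $\dot S=aV/\xi^2$. By (26),

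$$
dS=\frac{2}{k+\tilde c}\,\frac{dL}{L^2}.\tag{29}
$$

### 4.2 The rms field

The moment $M$ is unchanged when expressed through the comoving field $a^2B$ and comoving lengths. Smooth this field with a normalised Gaussian $W_\lambda$ of standard deviation $\lambda$, where $\lambda$ is much larger than the wake thickness and much smaller than $L$.

Each wake is then locally flat and carries the field $MW_\lambda'(y)$, for which $\int W_\lambda'^2dy=1/(4\sqrt\pi\lambda^3)$. The cross term between two intersecting flat wakes integrates to zero. To leading order in $\lambda/L$, the mean square field is

$$
B_\lambda^2=\frac1{4\sqrt\pi\,\lambda^3}\int M^2\,dS .\tag{30}
$$

This is the form that Porod's law [24] takes for double layers.

Since $d_i\propto a^{3/2}$, late wakes dominate. We count only those made between $a=1/2000$ and $a_1=1/1500$, when hydrogen is still more than 90% ionised. A subscript 1 denotes values at $a_1$. From (28),

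$$
\int\Big(\frac a{a_1}\Big)^3\frac{dL}{L^2}\ge\frac1{2L_1}\int_{3/4}^1r^{3/2}dr=\frac{0.1026}{L_1}.\tag{31}
$$

Combining (23) and (29)–(31),

$$
B_\lambda\ge0.068\,\frac{J\,d_{i1}}{\sqrt{L_1\lambda^3}} .\tag{32}
$$

We take $a_{eq}=1/3400$, $n_{01}=850\ {\rm cm^{-3}}$ and $H_1=8.5\times10^{-14}\ {\rm s^{-1}}$. These give $d_{i1}=7.8\times10^5$ cm and ${\cal G}_1=1.52$. Write $j=J^2/\mu$. Our reference value $j=10^{-4}$ is 25 times smaller than the one used in [4].

The least favourable drag, $c_F=1/8$, gives

$$
L_1=580\ {\rm kpc}\,\Big(\frac{G\mu}{10^{-16}}\Big)^{1/4}\Big(\frac{j}{10^{-4}}\Big)^{-1/4}.\tag{33}
$$

For $G\mu=10^{-16}$ and $j=10^{-4}$ we have $Jd_{i1}=2.72\times10^{20}\ {\rm G\,cm^2}$. Therefore

$$
\boxed{\;B_\lambda\ge2.5\times10^{-27}\,{\rm G}\;\Big(\frac{G\mu}{10^{-16}}\Big)^{3/8}\Big(\frac j{10^{-4}}\Big)^{5/8}\Big(\frac{10\ {\rm kpc}}\lambda\Big)^{3/2}\;}\tag{34}
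$$

The table compares this bound, for $j=10^{-4}$ and $\lambda=10$ kpc, with the earlier formulae at the same tension. All fields are comoving, and the entry for [4] uses that paper's larger current.

| $G\mu$ | $V_1$ | $L_1$ | Bound (34) | Estimate of [4] | Result of [8] |
|---|---|---|---|---|---|
| $10^{-15}$ | $6.6\times10^{-3}$ | 1.0 Mpc | $6\times10^{-27}$ G | $1.4\times10^{-31}$ G | $5\times10^{-33}$ G |
| $10^{-17}$ | $2.1\times10^{-3}$ | 330 kpc | $1\times10^{-27}$ G | $1.4\times10^{-32}$ G | $5\times10^{-35}$ G |
| $10^{-19}$ | $6.6\times10^{-4}$ | 100 kpc | $1.9\times10^{-28}$ G | $1.4\times10^{-33}$ G | $5\times10^{-37}$ G |

The estimate of [4] refers to coherence lengths of 8–80 kpc at these tensions. Smoothed on those lengths, (34) still exceeds it by more than $10^3$. The result of [8] depends only weakly on scale below a Mpc.

### 4.3 The range of validity

We now check the scale separations for $j=10^{-4}$ and $c_F=1/8$.

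*Weak drag.* At $a_1$, $h/V=7.4\times10^8$ s and $t_d=2.7\times10^{10}$ s, independently of the tension. Thus $\epsilon=0.03$. Over the whole interval used in (31), and for every $c_F$ allowed by (11), $\epsilon<0.2$. It reaches unity near $a=1/8000$, but nearly 90% of $L_1^2$ accumulates after that time.

*Steady, cold flow.* Since $H_1t_d=2\times10^{-3}$, the wake forms long before the string changes its motion. The Mach number runs from 24 to 240 across the table.

*Thin shock.* The worst case is $G\mu=10^{-15}$, where $h=1.5\times10^{17}$ cm. The shocked protons have $T_p\le3mV^2/16\simeq8$ keV, and a Coulomb mean free path [17] of about $0.1h$. The Compton cooling time is $3m_e/(8\sigma_T\rho_\gamma)=7\times10^6$ s. Balancing Coulomb heating against this cooling gives $T_p/T_e\simeq10$, so the gas cools in about $0.1h/V$. Both ratios decrease at lower tension.

*Thin wake.* The shell spreads sideways to a distance of order $(hVt_d)^{1/2}$, which is below 1 kpc comoving. The wake forms over a length $Vt_d\lesssim5\times10^{18}$ cm, far below the photon mean free path of $2\times10^{21}$ cm.

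The thin-shock condition sets the upper limit $G\mu\lesssim10^{-15}$. The condition $\lambda\ll L$ sets the lower limit $G\mu\gtrsim10^{-19}$.

### 4.4 Microwave background constraints

By (26) and (27), the energy dissipated per Hubble time is close to $\mu/\xi^2$. For $G\mu=10^{-15}$ this is about $10^{-9}\rho_\gamma$ at $a_1$. The resulting spectral distortion is some four orders of magnitude below the FIRAS limit $|y|<1.5\times10^{-5}$ [25].

The bulk velocity given to the plasma is of order $\mu/(\xi^2\rho_\gamma V)\sim2\times10^{-7}$, on scales below the Silk length. The gravitational anisotropies, of order $G\mu$, are negligible. The anisotropy constraint that limited the current in [4] therefore plays no role here.

## 5. Discussion and conclusions

A superconducting string moving through the plasma before recombination leaves a double layer of magnetic flux. For steady flow the strength of this layer is fixed by the proton heating, through (15). In the thin-shell limit it obeys the two-sided bound (23).

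The network field grows as $(G\mu)^{3/8}$ at fixed $J^2/\mu$, whereas the gravitational field of [8] is linear in $G\mu$. At equal tension it is larger by a factor of $10^6$ to $4\times10^8$. Strings with $G\mu=10^{-17}$ already give more on 10 kpc than the calculation of [8] gives at $G\mu=10^{-10}$.

The wakes are separated by distances comparable to a protogalaxy or smaller. Collapse to galactic density amplifies their field by about $5\times10^3$ [1], to at least $10^{-24}$ G throughout our range. This is six orders of magnitude above the requirement of [1]. Our lower bound does not reach the older requirement of $10^{-20}$ G, so a reasonably efficient dynamo is still needed. The field is also concentrated on smaller scales than the Mpc field claimed in [4] for grand unified strings.

The results rest on assumptions of different kinds.

- Equation (15) assumes a steady flow, and (23) also assumes the conditions of Section 2.2. We have not proved that such a flow exists or is stable. Instabilities of the shell could change the numerical factors.
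- We have used classical transport and pure hydrogen. If plasma instabilities mediate the shock, the energy lost by each proton is $\frac12mw_0^2-e\Delta\phi$, where $\Delta\phi$ is the potential rise across the layer. Then $q$ becomes $\frac12-e\Delta\phi/mw_0^2$, which we have not bounded.
- Equation (34) is a bound within the one-scale model with constant current, and inherits the accuracy of that model. The persistence of the current and the abundance of vortons [26] depend on the particle theory.

We have omitted the wakes of loops and all wakes made later in recombination. These, and the collisionless shocks of heavier strings, are the natural places to look for a still larger field.

## References

[1] A.-C. Davis, M. Lilley and O. Törnkvist, Phys. Rev. D 60 (1999) 021301.

[2] E. R. Harrison, MNRAS 147 (1970) 279; I. N. Mishustin and A. A. Ruzmaikin, Sov. Phys. JETP 34 (1972) 233; M. J. Rees, QJRAS 28 (1987) 197.

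[3] T. Vachaspati and A. Vilenkin, Phys. Rev. Lett. 67 (1991) 1057; P. P. Avelino and E. P. S. Shellard, Phys. Rev. D 51 (1995) 5946.

[4] K. Dimopoulos, hep-ph/9706513.

[5] A.-C. Davis and K. Dimopoulos, hep-ph/0505242.

[6] D. Battefeld, T. Battefeld, D. H. Wesley and M. Wyman, arXiv:0708.2901.

[7] L. Hollenstein, C. Caprini, R. Crittenden and R. Maartens, arXiv:0712.1667.

[8] K. Horiguchi, K. Ichiki and N. Sugiyama, arXiv:1601.01059, Eq. (5.14).

[9] J. Raidal, A. Avgoustidis, E. Copeland and A. Moss, arXiv:2602.18272.

[10] H. Zhang, H.-K. Guo, M. Sakellariadou, F. Yang and Y. Zhao, arXiv:2610.02590.

[11] E. Witten, Nucl. Phys. B 249 (1985) 557.

[12] C. J. A. P. Martins and E. P. S. Shellard, astro-ph/9706287.

[13] E. M. Chudnovsky, G. B. Field, D. N. Spergel and A. Vilenkin, Phys. Rev. D 34 (1986) 944.

[14] K. Dimopoulos and A.-C. Davis, hep-ph/9705302; B. Carter, R. Brandenberger, A.-C. Davis and M. Sakellariadou, hep-ph/0009278.

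[15] L. V. Zadorozhna, B. I. Hnatyk and Yu. A. Sitenko, arXiv:1305.0029.

[16] R. M. Kulsrud, R. Cen, J. P. Ostriker and D. Ryu, ApJ 480 (1997) 481; C. Graziani et al., arXiv:1408.4161; for string wakes, S. Sau and S. Sanyal, arXiv:1906.09733.

[17] S. I. Braginskii, Rev. Plasma Phys. 1 (1965) 205.

[18] V. D. Shafranov, Sov. Phys. JETP 5 (1957) 1183; Ya. B. Zel'dovich and Yu. P. Raizer, *Physics of Shock Waves and High-Temperature Hydrodynamic Phenomena*, Ch. VII.

[19] W. D. Hayes and R. F. Probstein, *Hypersonic Flow Theory* (Academic Press, 1959).

[20] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps* (Springer, 1992), Ch. 3.

[21] J. Hurley, Phys. Fluids 4 (1961) 109.

[22] K. Oswatitsch, *Gas Dynamics* (Academic Press, 1956).

[23] C. J. A. P. Martins and E. P. S. Shellard, Phys. Rev. D 54 (1996) 2535; Phys. Rev. D 65 (2002) 043514.

[24] G. Porod, Kolloid-Z. 124 (1951) 83.

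[25] D. J. Fixsen et al., ApJ 473 (1996) 576.

[26] R. L. Davis and E. P. S. Shellard, Nucl. Phys. B 323 (1989) 209.
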